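# Global accuracy of ensemble based Kalman filters with partial observations and no inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble Kalman filter (EnKF) and the ensemble square root filters (ESRF) are run with small ensembles on large, nonlinear, partially observed systems. The known global accuracy theorems in this setting need covariance inflation strong enough to control the gain. We prove that no inflation is needed. We consider a bounded, smoothing forecast map on a Hilbert space, system and observation noise of small size $\varepsilon$, and a fixed ensemble size above a threshold that does not involve the state dimension. Under nonlinear detectability alone, classical filter divergence is transient: in statistical equilibrium, an ensemble with spread $O(\varepsilon)$ has error $O(\varepsilon)$. Under the standard squeezing condition, the filter reaches error $O(\varepsilon)$ from any initial ensemble in $O(\log(1/\varepsilon))$ steps and keeps it at all later times. It also forgets its initial ensemble at a rate independent of $\varepsilon$, and it is asymptotically as good as the optimal filter. The global convergence is caused by sampling error. We give a model where all these conclusions hold while the infinite ensemble filter is wrong with probability close to one.

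## 1. Introduction

Ensemble based Kalman filters [1, 2, 3] estimate a signal $U_n$ from noisy observations $Z_n$ by evolving $K$ model states $V_n^{(1)},\dots,V_n^{(K)}$. The states are corrected with a gain computed from their own sample covariance. These filters can fail in two ways. In *catastrophic* divergence the ensemble escapes to infinity [4]. In *classical* divergence it stays bounded but clusters tightly around a wrong state.

Tong, Majda and Kelly [5] proved boundedness and geometric ergodicity under an observable energy criterion, which controls the whole ensemble when the observations have full rank. Neither property says that the ensemble is near the signal. We consider partially observed nonlinear systems whose dissipation rules out catastrophic divergence, and ask two questions.

1. Does a filter with fixed ensemble size and no inflation find the signal from an arbitrary initial ensemble, and then keep it?
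2. If so, how fast does it forget its initialization, and how does it compare with the optimal filter?

For nonlinear models with complete observations, time uniform accuracy is proved in [6, 7, 8]. For partial observations, adaptive inflation gives stability without an accuracy bound [9]. A shadowing argument gives accuracy near the signal for hyperbolic systems [10], and [11] treats the Navier–Stokes equations with inflation and localization. The closest work is that of Sanz-Alonso and Waniorek [12]. They prove accuracy at the noise level under the squeezing condition of [13, 14], for square root filters with sufficiently large additive inflation in the observed directions. The time uniform results of [15, 16, 17, 18] concern linear models, and [19] treats near-linear models on finite time intervals.

Without inflation there is a real obstacle. A tightly clustered ensemble behaves like an extended Kalman filter. Its gain comes from the linearization at its own position, which may have no relation to the signal. Accordingly, the standard stability theory of the extended Kalman filter is local [20].

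Our results are global. They hold for the EnKF and every ESRF, in finite or infinite dimension. Let $\varepsilon$ be the noise level and $d_n$ the root mean square distance from the members to the signal. Fix $p\ge1$ and a sufficiently large $K$.

- Under detectability alone, the stationary filter satisfies $\mathbb E[d_n^p;\ \text{spread}\le M\varepsilon]\le c\,\varepsilon^p$ for every $M$ and all small $\varepsilon$ (Theorem 5.1).
- Under squeezing, for small $\varepsilon$ and every initial ensemble,
$$\mathbb E\,d_n^p\le c\,\varepsilon^p\qquad\text{for all }n\ge c_K\log(1/\varepsilon).$$
Two ensembles that assimilate the same data can be coupled to merge at an exponential rate independent of $\varepsilon$ (Theorem 5.2).
- Under squeezing, the ensemble mean differs from the optimal estimate by $o(\varepsilon)$ when $n\to\infty$, $\varepsilon\to0$ and $K\to\infty$, in this order (Theorem 5.4).

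The main new idea is that a finite ensemble can be steered by its own sampling noise. Suppose the filter is confident and wrong, and one member receives a random kick of size $\lambda\varepsilon$ along the line joining the forecast to the signal. The kick is microscopic, so its probability does not vanish as $\varepsilon\to0$. But it changes the gain by an amount of order one, and the analysis step extrapolates along the line to within $O(1/\lambda)$ of the signal. Thus the filter finds the signal at a rate independent of $\varepsilon$, while a Lyapunov argument shows that it loses the signal at a rate bounded by a high power of $\varepsilon$. An infinite ensemble has no such mechanism, and Proposition 6.5 shows that the accuracy theorem is false for it.

We assume that the forecast map is bounded. This holds as it stands for equations with higher order dissipation, such as the complex Ginzburg–Landau equation. For the Lorenz and Navier–Stokes equations it holds after projecting onto an absorbing ball before each forecast, as is also done in [12].

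Section 2 sets up the filters. Section 3 builds a Lyapunov function near the signal, and Section 4 proves the recovery mechanism. Section 5 contains the main theorems. Section 6 verifies the assumptions in examples and gives two counterexamples, and Section 7 concludes.

## 2. Model setup and basic estimates

### 2.1. Model setup

Let $\mathcal X$ be a real separable Hilbert space, let $H:\mathcal X\to\mathbb R^q$ be bounded and linear, and let $0<\varepsilon\le1$. The signal and observations are
$$U_n=\Psi(U_{n-1})+\varepsilon\zeta_n,\qquad Z_n=HU_n+\varepsilon\xi_n. \tag{2.1}$$
Here $\zeta_n\sim N(0,Q)$ and $\xi_n\sim N(0,I_q)$, and $Q$ is injective and trace class. All noises in this paper are independent of each other and of the initial data.

We write $|u|_Q=|Q^{-1/2}u|$ for the Cameron–Martin norm. For an operator, $|X|$ is the Hilbert–Schmidt norm and $\|X\|$ is the operator norm. For a random variable, $\|\cdot\|_t$ is the $L^t$ norm.

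### 2.2. The ensemble filters

For a $K$-tuple $v$ with mean $\bar v$, let $S[v]$ be the operator on $\mathbb R^K$ with columns $(v^{(k)}-\bar v)/\sqrt{K-1}$. Then
$$|S[v]|^2=\frac1{2K(K-1)}\sum_{k,l}|v^{(k)}-v^{(l)}|^2. \tag{2.2}$$
The forecast step is
$$\widehat V_n^{(k)}=\Psi(V_{n-1}^{(k)})+\varepsilon\zeta_n^{(k)},\qquad \zeta_n^{(k)}\sim N(0,Q).$$
We measure spreads in units of $\varepsilon$:
$$\widehat S_n=\varepsilon^{-1}S[\widehat V_n],\qquad S_n=\varepsilon^{-1}S[V_n],\qquad \widehat C_n=\widehat S_n\widehat S_n^*,\qquad C_n=S_nS_n^*.$$
The gain and the Kalman covariance update are
$$G_n=\widehat C_nH^*(I+H\widehat C_nH^*)^{-1},\qquad \widetilde C_n=(I-G_nH)\widehat C_n.$$
The analysis step takes one of two forms.

- **EnKF.** With $\xi_n^{(k)}\sim N(0,I_q)$, set $V_n^{(k)}=\widehat V_n^{(k)}+G_n(Z_n+\varepsilon\xi_n^{(k)}-H\widehat V_n^{(k)})$.
- **ESRF.** The ensemble $V_n$ is any fixed measurable function of $(\widehat V_n,Z_n)$ such that $\overline V_n=\overline{\widehat V}_n+G_n(Z_n-H\overline{\widehat V}_n)$ and $C_n=\widetilde C_n$. This covers the transform filter (ETKF) and the adjustment filter (EAKF). Here we put $\xi_n^{(k)}=0$.

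In both cases $(U_n,V_n)$ is a Markov chain, whose transition operator we call $P$. We will study
$$e_n=\overline V_n-U_n,\qquad \sigma_n=|S_n|,\qquad d_n^2=\frac1K\sum_k|V_n^{(k)}-U_n|^2=|e_n|^2+\tfrac{K-1}{K}\varepsilon^2\sigma_n^2.$$

### 2.3. Assumptions

Let $\mathcal A=\Psi(\mathcal X)$. The first assumption holds throughout.

**Assumption 2.1 (Bounded, smoothing forecast).** There is $L\ge1$ such that
$$|\Psi(u)-\Psi(v)|_Q\le L\min\{1,|u-v|\}\qquad\text{for all }u,v.$$
On the $1/L$-neighborhood of $\mathcal A$, the map $\Psi:\mathcal X\to\mathcal X$ has an $L$-Lipschitz derivative $\Psi'$.

It follows that, for $a\in\mathcal A$, all $u,v$, and $\kappa:=L^{-2}$,
$$\kappa\,\Psi'(a)\Psi'(a)^*\preceq Q,\qquad |\Psi(u)-\Psi(v)-\Psi'(a)(u-v)|\le c\,(|u-a|+|v-a|)\,|u-v|. \tag{2.3}$$
The second bound comes from the mean value theorem when $u$ and $v$ are within $1/L$ of $a$, and from the Lipschitz bound otherwise.

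**Assumption 2.2 (Detectability).** There are $m\ge1$ and $c_0$ such that, for all $u,v$,
$$|\Psi^m(u)-\Psi^m(v)|\le\tfrac12|u-v|+c_0\sum_{j=1}^m|H\Psi^j(u)-H\Psi^j(v)|.$$

This is an exponential form of the usual notion of nonlinear detectability [21]: orbits that produce the same data approach each other.

**Assumption 2.3 (Squeezing).** There are a linear map $D:\mathbb R^q\to\mathcal X$ and $\rho<1$ such that, for all $u,v$,
$$|(I-DH)(\Psi(u)-\Psi(v))|\le\rho|u-v|.$$

The filter does not know $D$. Iterating the inequality $|\Psi(u)-\Psi(v)|\le\rho|u-v|+\|D\|\,|H\Psi(u)-H\Psi(v)|$ shows that squeezing implies detectability.

The letter $c$ denotes finite constants that depend only on $L$, $\operatorname{tr}Q$, $\|H\|$, $q$, the constants in Assumption 2.2 or 2.3, and the moment exponent in use. Other dependence is shown by subscripts. "Large $K$" means that $K$ exceeds a constant of this kind. No constant depends on $\varepsilon$, on time or on the initial state.

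### 2.4. Elementary bounds

Completing the square gives, for every linear $D$,
$$\widetilde C_n=(I-G_nH)\widehat C_n(I-G_nH)^*+G_nG_n^*\preceq(I-DH)\widehat C_n(I-DH)^*+DD^*. \tag{2.4}$$
In particular $G_nG_n^*\preceq\widetilde C_n\preceq\widehat C_n$. Also $H\widetilde C_nH^*\preceq I$.

Let $W_n$ and $\bar\zeta_n$ be the spread operator and mean of $(\zeta_n^{(k)})_k$. Let $\Xi_n$ and $\bar\xi_n$ be those of $(\xi_n^{(k)})_k$. Put
$$\nu_n=1+|\zeta_n|+|\xi_n|+|\bar\zeta_n|+|\bar\xi_n|+|W_n|+|\Xi_n|.$$
The $\nu_n$ are i.i.d., and each of their moments is bounded uniformly in $K$.

**Lemma 2.4.** There is a $K\times K$ matrix $T_n$ with $S_n=\widehat S_nT_n$ and $\|T_n\|\le\nu_n$. Moreover,
$$C_n\preceq C_n^+:=2\widetilde C_n+2G_n\Xi_n\Xi_n^*G_n^*\preceq2(1+|\Xi_n|^2)\widetilde C_n,\qquad |HS_n|\le c\nu_n. \tag{2.5}$$
Conditionally on the past and on $\widehat V_n$, the mean of $C_n$ is $\widetilde C_n$. Under the same conditioning, for every operator $X$ on $\mathbb R^K$,
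$$\big\||XT_n|\big\|_t\le(1+c_tK^{-1/2})|X|,\qquad \big\|\|C_n-\widetilde C_n\|\big\|_t\le c_tK^{-1/2}|\widehat S_n|^2. \tag{2.6}$$

*Proof.* For an ESRF, $C_n=\widetilde C_n\preceq\widehat C_n$. Hence $T_n=\widehat S_n^\dagger S_n$ is a contraction with $S_n=\widehat S_nT_n$, and all claims follow.

For the EnKF, drop the index and put $Y=H\widehat S$ and $B=(I+Y^*Y)^{-1}$. Then $G=\widehat SBY^*$, $\widetilde C=\widehat SB\widehat S^*$, and
$$S=(I-GH)\widehat S+G\Xi=\widehat ST,\qquad T=B+BY^*\Xi.$$
Since $\|B\|,\|BY^*\|\le1$, we have $\|T\|\le\nu$. The bounds (2.5) follow from (2.4). Next,
$$TT^*-B=BY^*\Xi B+B\Xi^*YB+BY^*(\Xi\Xi^*-I_q)YB,$$
which has conditional mean zero. The trace norm of $X(TT^*-B)X^*$ is at most
$$2|X|\,|\Xi BX^*|+|X|^2\|\Xi\Xi^*-I_q\|.$$
Here $\Xi BX^*$ is Gaussian with second moment at most $q|X|^2/(K-1)$, and $\Xi\Xi^*$ is a sample covariance in $\mathbb R^q$. So the trace norm is at most $c_tK^{-1/2}|X|^2$ in $L^t$. This gives both parts of (2.6). ∎

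The error of the mean satisfies
$$e_n=(I-G_nH)(v_n+\varepsilon g_n)+\varepsilon G_n(\xi_n+\bar\xi_n),\qquad v_n:=\Psi(\overline V_{n-1})-\Psi(U_{n-1}). \tag{2.7}$$
Here $g_n$ is defined by $v_n+\varepsilon g_n=\overline{\widehat V}_n-U_n$, so that $|g_n|\le c\sigma_{n-1}+\nu_n$ and $|v_n+\varepsilon g_n|\le c\nu_n$. By (2.2),
$$\|G_n\|\le|\widehat S_n|\le c\min\{\sigma_{n-1},1/\varepsilon\}+\nu_n.$$
Define
$$s_n=1+\sigma_n+\varepsilon^{-1}\operatorname{dist}(U_n,\mathcal A).$$
The last term is at most $|\zeta_n|$ for $n\ge1$. We obtain the crude bounds
$$s_n\le c\nu_n^2(1+\sigma_{n-1}),\qquad |e_n|+\varepsilon\le c\nu_n^2(1+\sigma_{n-1})^2(|e_{n-1}|+\varepsilon), \tag{2.8}$$
$$\sigma_n+d_n\le c\nu_n^2/\varepsilon. \tag{2.9}$$

## 3. Bounding the error near the signal

In this section and the next, Assumptions 2.1 and 2.2 hold and the chain starts from a deterministic state.

Take a reference orbit $a_j=\Psi^j(a_0)$ with $a_0\in\mathcal A$, and put
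$$A_j=\Psi'(a_{j-1}),\qquad \omega_j=|U_j-a_j|+\max_k|V_j^{(k)}-a_j|,\qquad \eta_j=\omega_{j-1}(1+\sigma_{j-1}).$$
The number $\eta_j$ measures the nonlinearity of step $j$. Indeed, (2.2) and (2.3) give
$$\widehat S_j=A_jS_{j-1}+W_j+R_j,\qquad |R_j|\le c\eta_j,\qquad |v_j-A_je_{j-1}|\le c\,\omega_{j-1}|e_{j-1}|. \tag{3.1}$$
Write $\eta=\max_{1\le j\le m}\eta_j$ and $\nu_*=\nu_1\cdots\nu_m$.

### 3.1. Dissipation of the spread

The linearized forecast multiplies the spread on the left, and the analysis multiplies it on the right. These operations commute, so the ensemble inherits detectability.

**Lemma 3.1.** We have $\sigma_m\le\frac12|S_0T_1\cdots T_m|+c\nu_*^2(1+\eta)$.

*Proof.* Let $X_j=S_jT_{j+1}\cdots T_m$, so that $X_m=S_m$. By (3.1),
$$X_j=A_jX_{j-1}+(W_j+R_j)T_j\cdots T_m.$$
Hence $|X_j-A_j\cdots A_1X_0|\le c\nu_*^2(1+\eta)$. Also $|HX_j|\le c\nu_*$ by (2.5). Differentiating Assumption 2.2 at $a_0$ gives
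$$|A_m\cdots A_1x|\le\tfrac12|x|+c_0\sum_{j=1}^m|HA_j\cdots A_1x|.$$
Apply this to the columns of $X_0$ and use Minkowski's inequality. ∎

### 3.2. Dissipation of the Mahalanobis error

Mahalanobis norms are classical Lyapunov functions for Kalman filters; see [20], and [15] for ensembles. Since $C_n$ has low rank, we use a regularized version. Define
$$\ell(e,C)=|(\kappa I+C)^{-1/2}e|,\qquad \ell_j=\ell(e_j,C_j),\qquad \tilde\ell_j=\ell(e_j,\widetilde C_j).$$
Then $\sqrt\kappa\,\ell_j\le|e_j|\le(1+\sigma_j)\ell_j$. Let $\Delta_j=\|\widehat C_j-A_jC_{j-1}A_j^*-Q\|$.

**Lemma 3.2.** We have $\tilde\ell_j\le\Lambda_j\ell_{j-1}+c\varepsilon(\sigma_{j-1}+\nu_j)$, where
$$\Lambda_j=\min\Big\{c\nu_j,\ \Big(1-\frac{\kappa}{\kappa+\|\widehat C_j\|}+c\Delta_j\Big)^{1/2}\Big\}+c\eta_j.$$

*Proof.* By duality, $\tilde\ell_j$ is the supremum of $\langle e_j,\phi\rangle$ over all $\phi$ with $\langle\phi,(\kappa I+\widetilde C_j)\phi\rangle=1$. For such a $\phi$, put $\phi'=(I-G_jH)^*\phi$. By (2.4),
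$$|\widehat S_j^*\phi'|^2+|G_j^*\phi|^2+\kappa|\phi|^2=1.$$
In particular $|\phi'|\le\kappa^{-1/2}+\|H\|$, however large the gain is. By (2.7), (3.1) and $\kappa A_jA_j^*\preceq Q$,
$$\langle e_j,\phi\rangle\le\ell_{j-1}\big\langle\phi',(A_jC_{j-1}A_j^*+Q)\phi'\big\rangle^{1/2}+c\eta_j\ell_{j-1}+c\varepsilon(\sigma_{j-1}+\nu_j).$$
We bound the quadratic form in two ways. Writing $A_jS_{j-1}=\widehat S_j-W_j-R_j$ shows that it is at most $c(\nu_j+\eta_j)^2$. It is also at most
$$|\widehat S_j^*\phi'|^2+c\Delta_j\le1-\kappa|\phi|^2+c\Delta_j,$$
and $|\phi|^2\ge(\kappa+\|\widehat C_j\|)^{-1}$. ∎

For the EnKF, the perturbed observations can make $C_j$ much smaller than $\widetilde C_j$ in some direction. Then $\ell_j$ can be much larger than $\tilde\ell_j$. This can happen only if the ensemble loses volume, so we weight the error by
$$\operatorname{vol}(C)=\det(I+C/\kappa)^{1/2}\in\big[1,e^{\operatorname{tr}C/(2\kappa)}\big].$$

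**Lemma 3.3.** Let $y_j=(\ell_j+\varepsilon s_j)\operatorname{vol}(C_j)$. Then
$$y_j\le c\,\nu_j^{q+2}\,e^{c|W_j|^2}(1+c\eta_j)^{K+1}\,y_{j-1}.$$

*Proof.* Since $\Xi_j$ has rank at most $q$ and $G_jG_j^*\preceq\widetilde C_j$,
$$\operatorname{vol}(C_j^+)^2=\operatorname{vol}(2\widetilde C_j)^2\det\big(I+2\Xi_j^*G_j^*(\kappa I+2\widetilde C_j)^{-1}G_j\Xi_j\big)\le\nu_j^{2q}\operatorname{vol}(2\widehat C_j)^2.$$
By (3.1), $\widehat C_j\preceq3(A_jC_{j-1}A_j^*+W_jW_j^*+R_jR_j^*)$. Also $|A_j|^2\le L^2\operatorname{tr}Q$, and $R_j$ has rank at most $K$. Lemma A.1(a) therefore gives
$$\operatorname{vol}(C_j^+)\le c\,\nu_j^qe^{c|W_j|^2}(1+c\eta_j)^K\operatorname{vol}(C_{j-1}).$$
The operator $C_j^+$ dominates both $C_j$ and $\widetilde C_j$. By Lemma A.1(b),
$$y_j\le\big(\ell(e_j,C_j^+)+\varepsilon s_j\big)\operatorname{vol}(C_j^+)\le(\tilde\ell_j+\varepsilon s_j)\operatorname{vol}(C_j^+).$$
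Now use Lemma 3.2 and (2.8). ∎

### 3.3. A local Lyapunov function

Choose $a_0\in\mathcal A$ with $|U_0-a_0|\le\varepsilon s_0$. We have $\omega_j\le|e_j|+\varepsilon\sqrt K\sigma_j+2|U_j-a_j|$, so iterating (2.8) gives
$$\eta\le c\sqrt K\,\nu_*^{c}\,s_0^{2m+1}(\ell_0+\varepsilon). \tag{3.2}$$
Since $\nu_*$ has all moments, there is $\delta_0(K)\in(0,1]$ such that the condition
$$s_0^{2m+1}(\ell_0+\varepsilon)\le\delta_0(K) \tag{3.3}$$
implies $\mathbb E(1+K\eta)^{K^2}\le2$. For fixed $t$ and large $K$, it then follows that $\|\eta\|_t\le2/K$ and $\|(1+c\eta)^{K+1}\|_t\le2$.

**Lemma 3.4.** For each $t\ge1$ there is a constant $b_t$ such that, for large $K$ and under (3.3),
$$\|s_m\|_t\le0.6\,s_0+b_t,\qquad \|y_m\|_t\le b_t\,y_0. \tag{3.4}$$
For each $M$ there is also $\theta_M<1$ such that, if in addition $s_0\le M$ and $K\ge c_{t,M}$,
$$\|\ell_m\|_t\le\theta_M\ell_0+c_{t,M}\,\varepsilon. \tag{3.5}$$

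*Proof.* The first bound follows from Lemma 3.1 and $m$ applications of (2.6).

The second follows from Lemma 3.3 and Hölder's inequality. Here we use that $|W_j|^2$ is distributed as the average of $K-1$ independent copies of $|\zeta_1|^2$. Thus $\mathbb Ee^{\lambda|W_j|^2}\le e^{2\lambda\operatorname{tr}Q}$ whenever $K-1\ge4\lambda\|Q\|$.

For (3.5), note that $\ell_j\le\chi_j\tilde\ell_j$, where $\chi_j=(1+\|C_j-\widetilde C_j\|/\kappa)^{1/2}$. When $s_0\le M$, each fixed moment of $\sigma_j$, $\chi_j$ and $\Lambda_j$, for $j\le m$, is bounded uniformly in large $K$. So Lemma 3.2 gives
$$\|\ell_m\|_t\le\Big\|\prod_{j=1}^m\chi_j\Lambda_j\Big\|_t\,\ell_0+c_{t,M}\,\varepsilon.$$
By (3.1),
$$\Delta_j\le2|A_jS_{j-1}W_j^*|+|W_jW_j^*-Q|+c\eta_j(\sigma_{j-1}+\nu_j+\eta_j). \tag{3.6}$$
Given the past, the first two terms have second moments at most $c\sigma_{j-1}^2/K$ and $c/K$. Therefore $\Delta_j\to0$, $\eta_j\to0$ and $\chi_j\to1$ in probability as $K\to\infty$, uniformly over the initial states considered.

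Since $\|\widehat C_1\|\le cM^2+\Delta_1$, the product is at most $(1-\kappa/(\kappa+cM^2))^{1/2}+o(1)$ in probability. It is bounded in $L^{2t}$, so its $L^t$ norm obeys the same bound. ∎

**Proposition 3.5.** Fix $t\ge1$. There are constants $r\ge2m+1$ and $\alpha,\theta\in(0,1)$ with the following property. Put
$$\mathcal E_n=\ell_n+\alpha s_n^ry_n,\qquad \delta=\alpha\,\delta_0(K).$$
For large $K$, if $\mathcal E_0\le\delta$ then
$$\|\mathcal E_m\|_t\le\theta\,\mathcal E_0+c\varepsilon.$$

*Proof.* The condition $\mathcal E_0\le\delta$ implies (3.3). Let $b=b_{2t}$, choose $r\ge2m+1$ with $0.7^rb\le1/4$, and put $M_1=10b_{2tr}$. By (3.4) and the Cauchy–Schwarz inequality,
$$\|s_m^ry_m\|_t\le b\,(0.6s_0+b_{2tr})^ry_0\le\begin{cases}\frac14s_0^ry_0,& s_0\ge M_1,\\ c_1(\ell_0+\varepsilon),& s_0\le M_1.\end{cases}$$
Choose $\alpha$ with $\theta_{M_1}+\alpha c_1<1$. Then choose $M_2\ge M_1$ with $\alpha M_2^r\ge4b$. There are three cases.

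- If $s_0\le M_1$, then $\|\mathcal E_m\|_t\le(\theta_{M_1}+\alpha c_1)\ell_0+c\varepsilon$.
- If $M_1\le s_0\le M_2$, then $\|\mathcal E_m\|_t\le\theta_{M_2}\ell_0+\frac14\alpha s_0^ry_0+c\varepsilon$.
- If $s_0\ge M_2$, then $\|\ell_m\|_t\le\|y_m\|_t\le by_0\le\frac14\alpha s_0^ry_0$. Hence $\|\mathcal E_m\|_t\le\frac12\mathcal E_0$. ∎

The definition of $\mathcal E$ gives
$$d_n\le c\,\mathcal E_n,\qquad\text{and}\qquad \mathcal E_n\le c_M(|e_n|+\varepsilon)\ \text{ if } s_n\le M. \tag{3.7}$$

## 4. Controllability through the sampling noise

An ensemble with spread $O(\varepsilon)$ enters the region $\{\mathcal E\le\delta/2\}$, wherever it starts, with a probability that does not vanish with $\varepsilon$.

**Proposition 4.1.** Let $K$ be large. For every $M$ there are a multiple $N$ of $m$ and numbers $p_0,\varepsilon_0>0$ such that
$$\mathbb P(\mathcal E_N\le\delta/2)\ge p_0$$
for all $\varepsilon\le\varepsilon_0$ and all initial states with $\sigma_0\le M$.

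*Proof.* We will choose $N$, a threshold $\tau>0$, a kick size $\lambda$, and $\varepsilon_0$, in this order.

*Step 1: the event.* Fix $b$, independent of $K$, with $\mathbb P(\nu_n\le b)\ge3/4$. For $im<n\le(i+1)m$, let $X=S_{im}T_{im+1}\cdots T_{n-1}$. Call step $n$ *quiet* if
$$\nu_n\le b\qquad\text{and}\qquad |XT_n|\le(3/2)^{1/m}|X|.$$
By (2.6), this has conditional probability at least $1/2$ for large $K$.

Call step $n$ a *kick* if $\nu_n$, computed with $\zeta_n^{(1)}-\lambda v_n$ in place of $\zeta_n^{(1)}$, is at most $b$. The vector $v_n$ from (2.7) is determined at time $n-1$, and $|v_n|_Q\le L$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, a kick has conditional probability at least $(3/4)^2e^{-\lambda^2L^2}$.

Consider the following event. The first step $n\le N$ with $|Hv_n|\ge\tau$, if there is one, is a kick, and all other steps up to $N$ are quiet. This event has probability at least
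$$p_0=\big(\tfrac12e^{-\lambda^2L^2}\big)^N.$$
We show that $\mathcal E_N\le\delta/2$ on it.

*Step 2: no kick occurs.* Then all steps are quiet and $|Hv_n|<\tau$ for all $n\le N$. In this step, the constants in $O(\cdot)$ may depend on $N$, $M$ and $K$.

By (2.8), $\sigma_n$ and $\|G_n\|$ are $O(1)$. The innovations are $O(\tau+\varepsilon)$, so $\overline V_n=\Psi(\overline V_{n-1})+O(\tau+\varepsilon)$. Put $a_n=\Psi^n(U_0)$ and $a_n'=\Psi^n(\overline V_0)$. For $1\le n\le N$,
$$|U_n-a_n|+\max_k|V_n^{(k)}-a_n'|+|H(a_n-a_n')|=O(\tau+\varepsilon).$$
Since $\mathcal A$ is bounded, Assumption 2.2 gives $|a_n-a_n'|\le c2^{-n/m}+O(\tau+\varepsilon)$. If $\tau$ and $\varepsilon$ are small enough in terms of $N$, $M$ and $K$, it follows that
$$|e_n|+\varepsilon+\omega_n\le c\,2^{-n/m},\qquad 1\le n\le N.$$
Apply Lemma 3.1 to the block starting at time $im$, $i\ge1$, with reference point $a_{im}$. This yields
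$$1+\sigma_{(i+1)m}\le\big(\tfrac34+c2^{-i}\big)(1+\sigma_{im})+c.$$
Thus $s_N\le c_M$, with a bound independent of $N$. By (3.7), $\mathcal E_N\le c_M2^{-N/m}$. Fix $N$ so that this is at most $\delta/2$, and then fix $\tau$ as required above.

*Step 3: a kick occurs at time $n$.* Let $c_*$ denote constants that may depend on $N,M,K,\tau$, but not on $\lambda$ or $\varepsilon$. Write $v=v_n$. The earlier steps were quiet, so
$$\widehat S_n=S'+\lambda\,v\otimes\beta,\qquad |S'|\le c_*,$$
where $\beta\in\mathbb R^K$ is a fixed vector of length $K^{-1/2}$.

Use (2.4) with $D=(v\otimes Hv)/|Hv|^2$. This map satisfies $|D|\le c/\tau$ and $(I-DH)v=0$. Therefore
$$|(I-G_nH)\widehat S_n|^2+|G_n|^2=\operatorname{tr}\widetilde C_n\le|(I-DH)S'|^2+|D|^2\le c_*.$$
The right side does not depend on $\lambda$. Since $|\Xi_n|,|\zeta_n|\le b$, (2.5) gives $s_n\le c_*$. Moreover,
$$\lambda K^{-1/2}|(I-G_nH)v|\le|(I-G_nH)\widehat S_n|+|(I-G_nH)S'|\le c_*.$$
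By (2.7), $|e_n|\le c_*(\lambda^{-1}+(1+\lambda)\varepsilon)$. The remaining steps are quiet, so (2.8) and (3.7) give
$$\mathcal E_N\le c_*\big(\lambda^{-1}+(1+\lambda)\varepsilon\big).$$
Choose $\lambda$ large, and then $\varepsilon_0$ small. ∎

## 5. Accuracy and ergodicity of the ensemble based Kalman filters

Fix $p\ge1$. Take $\mathcal E$ and $\delta$ from Proposition 3.5 with exponent $12p$, and put $F_t=\min\{\mathcal E,\delta\}^t$. For $1\le t\le12p$, that proposition and convexity give
$$P^mF_t\le\theta F_t+c\varepsilon^t\ \text{ on }\{\mathcal E<\delta\},\qquad P^jF_t\le F_t\ \text{ on }\{\mathcal E\ge\delta\}\ \text{ for all }j. \tag{5.1}$$
In particular $P^mF_t\le F_t+c\varepsilon^t$ everywhere.

Write $F=F_{12p}$. Given $M$, Proposition 4.1 shows that $P^NF\le(1-p_0/2)F$ on $\{\mathcal E\ge\delta,\ \sigma\le M\}$. Together with (5.1), this gives $\beta=\beta(K,M)>0$ such that, for $\varepsilon\le\varepsilon_0$,
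$$P^NF\le(1-\beta\,1_{\{\sigma\le M\}})F+c_{K,M}\,\varepsilon^{12p}. \tag{5.2}$$

### 5.1. Classical filter divergence is transient

**Theorem 5.1.** Suppose Assumptions 2.1 and 2.2 hold, and let $p\ge1$. There are constants $K_0$ and $c$ such that the following holds for the EnKF and every ESRF with $K\ge K_0$. The signal-ensemble process is geometrically ergodic in total variation. Its invariant measure $\pi_\varepsilon$ satisfies, for every $M$,
$$\limsup_{\varepsilon\to0}\ \varepsilon^{-p}\int_{\{\sigma\le M\}}d^p\,\mathrm d\pi_\varepsilon\le c.$$

*Proof.* Given the previous state, $(U_n,\widehat V_n)$ is Gaussian with a fixed covariance. Any two possible means are at distance at most $L\sqrt{K+1}/\varepsilon$ in its Cameron–Martin norm. So the total variation distance between any two transition probabilities is bounded away from one, which gives geometric ergodicity.

Integrating (5.1) and (5.2) against $\pi_\varepsilon$ gives
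$$\int_{\{\mathcal E<\delta\}}\mathcal E^p\,\mathrm d\pi_\varepsilon\le c\varepsilon^p,\qquad \pi_\varepsilon(\mathcal E\ge\delta,\ \sigma\le M)\le c_{K,M}\,\varepsilon^{12p}.$$
By (2.9), $\int d^{2p}\,\mathrm d\pi_\varepsilon\le c\varepsilon^{-2p}$. By (3.7) and the Cauchy–Schwarz inequality, the integral in the theorem is at most $c\varepsilon^p+c_{K,M}\varepsilon^{5p}$. ∎

### 5.2. Global accuracy and loss of memory

**Theorem 5.2.** Suppose Assumptions 2.1 and 2.3 hold, and let $p\ge1$. There are constants $K_0$ and $c$, and for each $K\ge K_0$ there are $\varepsilon_K,\gamma_K,c_K>0$, with the following properties. Let $\varepsilon\le\varepsilon_K$ and $n_\varepsilon=c_K\log(1/\varepsilon)$, and consider the EnKF or any ESRF.

(i) For every initial signal and ensemble,
$$\mathbb E\,d_n^p\le c\,\varepsilon^p\qquad\text{for all }n\ge n_\varepsilon.$$

(ii) Two copies $V,V'$ of the filter, with arbitrary initial ensembles and the same signal and observations, can be coupled so that
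$$\mathbb P(V_j\ne V_j'\text{ for some }j\ge n)\le e^{-\gamma_K(n-n_\varepsilon)}.$$

*Proof.* *Step 1: the spread.* As in [12, Lemma 3.1], squeezing bounds the spread wherever the ensemble is. By (2.4) and (2.2),
$$(\operatorname{tr}\widetilde C_n)^{1/2}\le|(I-DH)\widehat S_n|+|D|\le\rho\sigma_{n-1}+c\nu_n.$$
Since $C_n$ has conditional mean $\widetilde C_n$, we get $P\sigma\le\rho\sigma+c$. Hence there is $b>0$ with $P^j\sigma\le\rho\sigma+b$ for all $j\ge1$. We use (5.2) with $M=2b/(1-\rho)$.

*Step 2: a global Lyapunov function.* We borrow a device from [22] and put
$$J=\big(F\,(1+\beta\sigma/b)\big)^{1/2}.$$
By the Cauchy–Schwarz inequality and (5.2),
$$P^NJ\le\Big[(1-\beta1_{\{\sigma\le M\}})\,\frac{1+\beta(\rho\sigma+b)/b}{1+\beta\sigma/b}\Big]^{1/2}J+c_K\varepsilon^{6p}(1+\sigma).$$
For $\sigma\le M$, the bracket is at most $1-\beta^2$. For $\sigma>M$ we have $\rho\sigma+b\le\frac12(1+\rho)\sigma$, so the bracket is again bounded away from one.

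Let $\mathcal V=\varepsilon^{-6p}J+c_K'\sigma$ with $c_K'$ large enough. Then there is $\gamma=\gamma(K)>0$ such that
$$P^N\mathcal V\le(1-\gamma)\mathcal V+c_K. \tag{5.3}$$
The numbers $N$, $\gamma$ and $c_K$ do not depend on $\varepsilon$.

*Step 3: accuracy.* By (2.9), $\mathbb E\mathcal V_n\le c_K\varepsilon^{-6p-1}$ for all $n\ge1$. So (5.3) gives $\mathbb E\mathcal V_n\le c_K$ for $n\ge c_K\log(1/\varepsilon)$. For these $n$,
$$\mathbb P(\mathcal E_n\ge\delta)\le c_K\varepsilon^{6p}.$$
Let $f_n=\mathbb E\min\{\mathcal E_n,\delta\}^p\le1$. By (5.1),
$$f_{n+m}\le\theta f_n+c\varepsilon^p+c_K\varepsilon^{6p}.$$
If $\varepsilon_K$ is small, then $f_n\le c\varepsilon^p$ after another $c\log(1/\varepsilon)$ steps. Finally, (3.7) and (2.9) give
$$\mathbb E\,d_n^p\le cf_n+(\mathbb E\,d_n^{2p})^{1/2}\,\mathbb P(\mathcal E_n\ge\delta)^{1/2}\le c\varepsilon^p+c_K\varepsilon^{2p}.$$
This proves (i).

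*Step 4: coupling.* At each step, draw $(\widehat V_n,\widehat V_n')$ from a maximal coupling of their Gaussian laws given $(V_{n-1},V'_{n-1})$, using fresh randomness. Use the same $\xi_n^{(k)}$ in both filters. Each filter then has the correct joint law with the signal and observations. Once the forecasts agree, the ensembles agree forever.

Let $\mathcal W=\mathcal V+\mathcal V'$. By (5.3), it satisfies $P^N\mathcal W\le(1-\gamma)\mathcal W+b'$ for the coupled chain, with $b'=2c_K$. Suppose $\mathcal W\le2b'/\gamma$ and $\varepsilon$ is small. Then $\mathcal E,\mathcal E'\le c_K\varepsilon$, so all members of both ensembles lie within $c_K\varepsilon$ of the signal. By Assumption 2.1, the two forecast laws then have means at Cameron–Martin distance at most $c_K$. So the next forecasts agree with probability at least some $p_1(K)>0$.

We finish as in [23]. Put
$$\Phi=1_{\{V\ne V'\}}\Big(1+\frac{p_1}{2b'}\mathcal W\Big).$$
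Suppose $V\neq V'$. If $\mathcal W\le2b'/\gamma$, then $P^N\Phi\le1-p_1/2+(1-\gamma)\frac{p_1}{2b'}\mathcal W$. Otherwise $P^N\Phi\le1+(1-\gamma/2)\frac{p_1}{2b'}\mathcal W$. In both cases $P^N\Phi\le(1-\gamma')\Phi$ for some $\gamma'(K)>0$. Since $\mathbb E\Phi_n\le c_K\varepsilon^{-6p-1}$ for $n\ge1$, part (ii) follows. ∎

**Remark 5.3.** In the proof of Theorem 5.2, the signal noise $\zeta_n$ enters only through the bound $|\zeta_n|\le\nu_n$. So the theorem also holds for a deterministic signal, which is the setting of [6, 12]. The forecast noise then acts as an additive inflation. Its strength relative to the observation noise can be any fixed positive number, because rescaling $Q$ only changes the constants.

### 5.3. Comparison with the optimal filter

For the extended Kalman filter started near the signal, small noise efficiency goes back to Picard [24]. Theorem 5.2 lets us prove it for ensemble filters started anywhere.

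**Theorem 5.4.** Suppose Assumptions 2.1 and 2.3 hold, and $V_0$ is independent of $U_0$. For the EnKF and every ESRF,
$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\limsup_{n\to\infty}\ \varepsilon^{-2}\,\mathbb E\big|\overline V_n-\mathbb E(U_n\mid Z_1,\dots,Z_n)\big|^2=0.$$

*Proof.* *Step 1: reduction to a window of length $N$.* Let $\mathcal G$ be generated by $Z_1,\dots,Z_n$, by $V_0$ and by the filter's own noises. Then
$$\overline V_n-\mathbb E(U_n\mid Z_1,\dots,Z_n)=\mathbb E(e_n\mid\mathcal G).$$
Enlarging $\mathcal G$ by the entire history up to time $n-N$ can only increase the $L^2$ norm. So it suffices to bound
$$Y=\varepsilon^{-1}\big(\overline V_n-\mathbb E(U_n\mid U_{n-N},Z_{n-N+1},\dots,Z_n)\big).$$
For large $K$, small $\varepsilon$ and large $n$, Theorem 5.2 gives $\||Y|\|_4\le c$, with $c$ independent of $K$ and $N$. Thus it is enough to make $Y$ small in probability. The same theorem shows that $d_{n-N}\le M\varepsilon$ and $s_{n-N}\le M$, except with probability $c/M$.

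Condition on such a state and rename time $n-N$ as time $0$. Choose the reference orbit $a_j$ as in Section 3.3, and consider the linear model
$$u_0=(U_0-a_0)/\varepsilon,\qquad u_j=A_ju_{j-1}+\zeta_j,\qquad z_j=Hu_j+\xi_j.$$
Let $(\mu_j,\Sigma_j)$ be its Kalman filter started from $((\overline V_0-a_0)/\varepsilon,\ C_0)$. Let $(\mu_j',\Sigma_j')$ be the one started from $(u_0,0)$. Put $\tilde u_j=(U_j-a_j)/\varepsilon$ and $\tilde z_j=(Z_j-Ha_j)/\varepsilon$. By (2.3), both $\tilde u_j-u_j$ and $\tilde z_j-z_j$ have $L^2$ norm at most $c_{M,N}\varepsilon$. Now split
$$Y=\big[(\overline V_N-a_N)/\varepsilon-\mu_N\big]+\big[\mu_N-\mu_N'\big]+\big[\mu_N'-\mathbb E(\tilde u_N\mid\tilde z)\big]. \tag{5.4}$$

*Step 2: the first term.* As in (3.2), $\omega_j/\varepsilon$ has moments bounded in terms of $K,M,N$. So $\eta_j$ and $\omega_j^2/\varepsilon$ tend to zero with $\varepsilon$. The vector $x_j=(\overline V_j-a_j)/\varepsilon$ satisfies
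$$x_j=(I-G_jH)\big(A_jx_{j-1}+\bar\zeta_j+O(\omega_{j-1}^2/\varepsilon)\big)+G_j(\tilde z_j+\bar\xi_j).$$
Let $\varepsilon\to0$ and then $K\to\infty$. Then $\bar\zeta_j$ and $\bar\xi_j$ tend to zero in probability, and so do $\Delta_j$ and $\|C_j-\widetilde C_j\|$, by (3.6) and (2.6). The Kalman gain and covariance update are Lipschitz in operator norm on bounded sets of covariances. By induction, $\|C_j-\Sigma_j\|\to0$ and $x_j-\mu_j\to0$ in probability for $j\le N$, uniformly over the states considered.

*Step 3: the second term.* By (2.4) and squeezing, $\operatorname{tr}\Sigma_j,\operatorname{tr}\Sigma_j'\le c_M$ for all $j$. The two gains are $\Sigma_jH^*$ and $\Sigma_j'H^*$. Put $B_j=(I-\Sigma_jH^*H)A_j$, and define $B_j'$ in the same way.

The duality computation of Lemma 3.2, now without error terms, gives $\ell(B_jx,\Sigma_j)\le\vartheta\,\ell(x,\Sigma_{j-1})$ with $\vartheta=\vartheta(M)<1$. Hence $\|B_j\cdots B_{i+1}\|\le c_M\vartheta^{j-i}$, and the same holds for $B'$. The Kalman recursions give
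$$\Sigma_j-\Sigma_j'=B_j(\Sigma_{j-1}-\Sigma_{j-1}')(B_j')^*,$$
$$\mu_j-\mu_j'=B_j(\mu_{j-1}-\mu_{j-1}')+(\Sigma_j-\Sigma_j')H^*(z_j-HA_j\mu_{j-1}').$$
The innovations $z_j-HA_j\mu'_{j-1}$ have second moments at most $c_M$. So $\mu_N-\mu_N'$ has $L^2$ norm at most $c_MN\vartheta^N$.

*Step 4: the third term.* We have $\mu_N'=\mathbb E(u_N\mid z)=\psi(z)$ for an affine map $\psi$. Given $\zeta=(\zeta_1,\dots,\zeta_N)$, both $z$ and $\tilde z$ are Gaussian with identity covariance. Hence the laws of $(\zeta,z)$ and $(\zeta,\tilde z)$ differ by at most $c_{M,N}\varepsilon$ in total variation.

For every measurable $g$ with $|g|\le1$, we have $\mathbb E\langle u_N-\psi(z),g(z)\rangle=0$. Since $u_N$ is a function of $\zeta$ and second moments are bounded, it follows that
$$|\mathbb E\langle u_N-\psi(\tilde z),g(\tilde z)\rangle|\le c_{M,N}\sqrt\varepsilon.$$
Taking the supremum over $g$ bounds $\mathbb E|\mathbb E(u_N\mid\tilde z)-\psi(\tilde z)|$. So the third term in (5.4) has $L^1$ norm at most $c_{M,N}\sqrt\varepsilon$.

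To conclude, choose $M$ large, then $N$ large, then $K$ large, and then $\varepsilon$ small. ∎

## 6. Validity and limits of the assumptions

### 6.1. Examples

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $Q$, and suppose $H$ records the first $q$ coordinates in its eigenbasis. Assumption 2.1 gives
$$|(I-H^*H)(\Psi(u)-\Psi(v))|\le L\lambda_{q+1}^{1/2}|u-v|. \tag{6.1}$$
So finitely many observations always suffice for squeezing. Below, $\Phi_h$ denotes the time-$h$ map of a differential equation.

**Example 6.1 (Complex Ginzburg–Landau equation).** Consider
$$\partial_tu=(1+ia)\partial_x^2u+Ru-(1+ib)|u|^2u,\qquad |b|\le\sqrt3,$$
on the circle. Take $\mathcal X=L^2$, $Q=(1-\partial_x^2)^{-1}$, and $\Psi=\Phi_h$ for any $h>0$.

The cubic term is monotone, because $\operatorname{Re}[(1+ib)(2+e^{i\varphi})]\ge0$ for all $\varphi$. So $\Phi_{h/2}$ is globally Lipschitz on $L^2$. The inequality $\frac{d}{dt}\|u\|_{L^2}^2\le2R\|u\|_{L^2}^2-2\|u\|_{L^4}^4$ shows that its range is bounded. By standard parabolic regularity [25], $\Phi_{h/2}:L^2\to H^1$ has bounded first and second derivatives on bounded sets. Hence $\Psi=\Phi_{h/2}\circ\Phi_{h/2}$ satisfies Assumption 2.1. By (6.1), all our theorems apply when enough Fourier modes are observed. Neither the model nor the filter is modified.

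**Example 6.2 (Navier–Stokes equations).** Consider the equations on the two dimensional torus, with any positive viscosity and a smooth force. Let $\mathcal X$ be the divergence free, mean zero fields in $L^2$, and let $Q=(-\Delta)^{-2}$. The energy inequality shows that $\Phi_h$ maps a large ball $\mathcal B$ into a smaller concentric ball.

Let $\Pi$ be the nearest point projection onto $\mathcal B$, and put $\Psi=\Phi_h\circ\Pi$. The map $\Pi$ is $1$-Lipschitz and equals the identity near $\mathcal A$. The map $\Phi_h:L^2\to H^2$ has bounded first and second derivatives on bounded sets [25, 26]. So Assumption 2.1 holds, and (6.1) applies again.

**Example 6.3 (Lorenz 63 and Lorenz 96).** Write the equation as $\dot u=f(u)$, and let $\Psi=\Phi_h\circ\Pi$ for a large absorbing ball, as above. In Lorenz 63, observe only $x$. In Lorenz 96 with a multiple of three sites, leave every third site unobserved. These are the networks of [12, 14].

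Let $\Pi^\perp=I-H^*H$. In both models the symmetric part of $\Pi^\perp f'(u)\Pi^\perp$ is at most $-\gamma\Pi^\perp$ for some $\gamma>0$. On $\mathcal B$ we have $\Phi_h'=I+hf'+O(h^2)$. So for small $h$,
$$|\Pi^\perp\Phi_h'(u)w|\le(1-\gamma h/2)|\Pi^\perp w|+ch|Hw|\le\big((1-\gamma h/2)^2+c^2h^2\big)^{1/2}|w|.$$
This gives squeezing with $D=H^*$.

Theorem 5.1 allows much sparser observations. For instance, Assumption 2.2 holds whenever the delay map $u\mapsto(Hu,\dots,H\Psi^{m-1}(u))$ has a Lipschitz inverse on $\mathcal A$.

### 6.2. Detectability alone does not give fast collapse of the spread

**Example 6.4.** On $\mathbb R^2$, let $\Psi(x,y)=(f(y),g(y))$, $H=(1,0)$ and $Q=I$. Take $f,g$ smooth with compactly supported derivatives, $g\ge10$, and $(f,g)=(0,10)$ for $y\ge9$. Then $\Psi^2$ is constant, so Assumption 2.2 holds. Require also that $(f,g)$ equal $(12,11)$, $(11,11)$ and $(12,13)$ near $y=-1$, $0$ and $1$ respectively.

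Start the signal at $(0,10)$. For $K\ge3$, place one member at $y=-1$, one at $y=1$, and the rest at $y=0$. As $\varepsilon\to0$, the symmetric ETKF update converges to linear regression of the second coordinate on the first. The slope is $1$, so each member returns to $g(y)-f(y)=y$.

By continuity, this configuration persists while $\varepsilon$ and all noise increments stay below a fixed threshold. With high probability it lasts for a time exponential in $\varepsilon^{-2}$. So squeezing cannot be replaced by detectability in Theorem 5.2.

### 6.3. Failure of the infinite ensemble filter

The large ensemble limit of the symmetric ETKF replaces sample moments by exact ones; see [27]. A representative member evolves by $\widehat V_n=\Psi(V_{n-1})+\varepsilon\zeta_n'$ and
$$V_n=\widehat m_n+G_n(Z_n-H\widehat m_n)+(I+\widehat C_nH^*H)^{-1/2}(\widehat V_n-\widehat m_n).$$
Here $\widehat m_n$ and $\varepsilon^2\widehat C_n$ are the mean and covariance of $\widehat V_n$ given the observations. Let $m_n$ be the corresponding mean of $V_n$.

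**Proposition 6.5.** There is a model on $\mathbb R^3$ satisfying Assumptions 2.1 and 2.3 such that, from every initial law, the infinite ensemble ETKF satisfies
$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}\mathbb P(|m_n-U_n|\ge1)=1.$$

*Proof.* Take
$$\Psi(x,y,z)=(f(y)+h(z),0,0),\qquad H=(1,0,0),\qquad Q=\begin{pmatrix}1&1&0\\1&2&0\\0&0&1\end{pmatrix}.$$
The functions $f$ and $h$ are smooth and monotone. We take $f=0$ for $y\le1$ and $f=-20$ for $y\ge2$. We take $h=0$ for $z\le1/10$ and $h=b$ for $z\ge1/5$, with $b$ chosen below. Squeezing holds with $D=H^*$ and $\rho=0$.

Let $n\ge2$, and write $\langle\cdot\rangle$ for the ensemble average. The analysis leaves the third coordinate unchanged. The second becomes
$$y_n=\hat y_n-\tilde k\hat x_n+kZ_n-(k-\tilde k)\langle\hat x_n\rangle,$$
where
$$k=\frac1{2+v},\qquad\tilde k=\frac1{2+v+\sqrt{2+v}},\qquad v=\varepsilon^{-2}\operatorname{Var}\big(f(y_{n-1})+h(z_{n-1})\big).$$
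Here $\operatorname{Var}y_{n-1}\le2\varepsilon^2$ and $z_{n-1}\sim N(0,\varepsilon^2)$. So there is $k_*>0$, depending only on $f$, such that $k\ge k_*$ for each fixed $h$ and all small $\varepsilon$. Set $b=1+4/k_*$.

For small $\varepsilon$, all but a fraction $\varepsilon^3$ of the members have $z_{n-1}\le1/10$ and $\varepsilon|\zeta_n'|\le1/2$. Since $f\le0$, these members satisfy
$$y_n\ge-1+kZ_n-(k-\tilde k)\langle\hat x_n\rangle. \tag{6.2}$$
Call the filter *trapped* at time $n$ if at most a fraction $\varepsilon^3$ of the members have $y_n<2$. Two facts follow from (6.2).

- If $Z_n\ge b-1$, the filter is trapped at time $n$. This is because $\langle\hat x_n\rangle\le1$ and $k(b-1)\ge4$.
- If the filter is trapped at time $n-1$ and $Z_n\ge-1$, it stays trapped. Indeed, in this case $v=o(1)$, $\langle\hat x_n\rangle=-20+o(1)$, and $k-\tilde k>1/5$.

The sequence $(Z_n)_{n\ge2}$ is $1$-dependent. For small $\varepsilon$, Gaussian tail bounds give
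$$\mathbb P(Z_n<-1)\le2e^{-1/(4\varepsilon^2)},\qquad\mathbb P(Z_n\ge b-1)\ge e^{-1/(40\varepsilon^2)}.$$
Consider the last $\lceil e^{1/(10\varepsilon^2)}\rceil$ steps up to a large time $n$. With probability $1-o(1)$, the second event occurs among them and the first does not. The filter is then trapped at time $n$. As $\operatorname{Var}y_n\le2\varepsilon^2$, this gives $\langle y_n\rangle\ge2-2\varepsilon$. The second coordinate of the signal is $N(0,2\varepsilon^2)$, and the claim follows. ∎

In this model every large finite ensemble is nearly optimal for small $\varepsilon$, by Theorem 5.4. So the large ensemble limit does not commute with the long time and small noise limits.

## 7. Conclusion and discussion

We have shown that ensemble based Kalman filters need neither inflation nor localization to be globally accurate for a broad class of partially observed nonlinear systems. The ensemble size is fixed, and the state space may be infinite dimensional. Detectability makes the regularized Mahalanobis error dissipate near the signal. Far from the signal, the sampling noise in the gain brings a confident ensemble back. Squeezing is used only to bound the spread.

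The results have three limitations. They concern small noise. They require a bounded forecast map, so they do not decide whether catastrophic divergence occurs for the Lorenz or Navier–Stokes equations without the projection $\Pi$. Finally, the constants are not practical: we have not tried to optimize $K_0$, and our lower bound on the recovery probability decreases rapidly with $K$. It would be useful to know the true dependence of the recovery time on $K$, and whether heavier tailed forecast perturbations shorten it.

## Appendix A. Elementary claims

**Lemma A.1.** Let $C,C'$ be positive semidefinite operators of finite rank, let $A$ be Hilbert–Schmidt, and let $e\in\mathcal X$.

(a) $\det(I+C+C')\le\det(I+C)\det(I+C')$, and $\det(I+ACA^*)\le \exp(|A|^2)\det(I+C)$.

(b) Both $\operatorname{vol}(C)$ and $\ell(e,C)\operatorname{vol}(C)$ are nondecreasing in $C$.

*Proof.* The identity
$$\det(I+C+C')=\det(I+C)\det\big(I+C'^{1/2}(I+C)^{-1}C'^{1/2}\big)$$
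gives the first inequality in (a) and the monotonicity of $\operatorname{vol}$. Expanding in exterior powers gives
$$\det(I+ACA^*)=\sum_{k\ge0}|\wedge^k(AC^{1/2})|^2\le\sum_{k\ge0}|\wedge^kA|^2\,|\wedge^kC^{1/2}|^2\le\det(I+AA^*)\det(I+C),$$
and $\det(I+AA^*)\le \exp(|A|^2)$. Finally,
$$\operatorname{vol}(C+t\,e\otimes e)^2=\operatorname{vol}(C)^2\big(1+t\,\ell(e,C)^2\big).$$
The left side is nondecreasing in $C$. Divide by $t$ and let $t\to\infty$. ∎
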